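\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Rs}{\mathscr{R}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\newtheorem{theorem}{\sc \textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\sc \textbf{Proposition}}
\newtheorem{lemma}[theorem]{\sc \textbf{Lemma}}

\title[Inverse Gaussian Riesz transforms: a short proof]{A short proof of the endpoint theorem for the inverse Gaussian Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse Gauss measure, Riesz transforms, weak type $(1,1)$, partial balayage}
\thanks{{\em Math Subject Classification} 42B20, 47B03}

\begin{document}

\begin{abstract}
Bruno and Sj\"ogren showed that a Riesz transform for the inverse Gauss measure is of weak type $(1,1)$ precisely when its order is one or two. We give a short proof of this theorem. The estimate follows from one quadratic minimization and one comparison, with no kernel estimates and no regularized equations. Its failure in every higher order is shown by a single Gaussian function.
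\end{abstract}

\maketitle

\section{Introduction}

The inverse Gauss measure $d\gamma_{-1}=\pi^{n/2}e^{|x|^2}\,dx$ on $\R^n$ is not doubling, so the classical theory of singular integrals does not apply to it directly. Its natural Laplacian is $\As=-\frac12\Delta-x\cdot\nabla$. The harmonic analysis of this operator began with Salogni's thesis~\cite{Salogni}, and Bruno~\cite{Bruno} obtained the weak type $(1,1)$ of the shifted first-order Riesz transforms. For the transforms $\Rs_\alpha=\partial^\alpha\As^{-|\alpha|/2}$, the endpoint question was settled by Bruno and Sj\"ogren~\cite[Theorem~1.1]{BS}. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
For a nonzero multi-index $\alpha\in\N^n$, the operator $\Rs_\alpha$ maps $L^1(\gamma_{-1})$ boundedly into $L^{1,\infty}(\gamma_{-1})$ if and only if $|\alpha|\leq 2$.
\end{theorem}

The proof in~\cite{BS} combines local Calder\'on--Zygmund theory with a long case analysis of the kernel away from the diagonal. A different approach to weak type estimates was found by Ouyang, Spector and Stockdale~\cite{OSS} in the Euclidean setting. In our notation, one writes
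\begin{equation}\label{idea}
f=g+\As^{|\alpha|/2}u,
\end{equation}
where $g$ is controlled in $L^1$ and $L^\infty$, and $u$ vanishes outside a set of controlled measure. Off that set $\Rs_\alpha f=\Rs_\alpha g$, and an $L^2$ estimate finishes the argument. Abstract versions of~\eqref{idea} are due to Chen, Jiang, Li and Li~\cite{CJLL}, to Ouhabaz~\cite{Ouhabaz}, and to Ba\~nuelos, Hormozi and Volberg~\cite{BHV}, who trace it back to Br\'ezis and Strauss~\cite{BrSt}. The work closest to ours is~\cite{BHV}, whose Corollary~6.2 contains the ``if'' part of Theorem~\ref{main} with dimension-free constants.

In this approach the difficulty lies in constructing~\eqref{idea}. In~\cite{OSS}, and in its Gaussian counterpart~\cite{GM}, one solves an obstacle problem for $u$ and then controls $g$ by a Lewy--Stampacchia estimate. In~\cite{CJLL,BHV} one solves a family of regularized nonlinear equations, proves a uniform $L^1$ bound and the convergence of the solutions, and identifies the limit on the exceptional set.

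We follow the scheme of~\cite{OSS}, but need none of these steps. We \emph{impose} both bounds on $g$, and among the functions satisfying them we take the one closest to $f$ in energy. Then~\eqref{idea} defines $u$, which automatically lies in the right domain. Only the size of $\{u\neq0\}$ remains to be estimated, and this takes one comparison, the line~\eqref{chain} below. Minimizing energy under a density bound and a mass constraint is a classical way to define partial balayage, see~\cite{GR}, and our competitor is suggested by the bathtub principle~\cite[Theorem~1.14]{LL}. Thus we claim novelty for the direct proof of the decomposition, not for its statement or for the way it is applied.

For the ``only if'' part we use the positivity of Hermite polynomials far out in the positive orthant, as is done in~\cite[Section~6]{BS} following~\cite{GMST}. There the test functions concentrate near points tending to infinity. Here one Gaussian centred at the origin suffices, and the conclusion is stronger: its image does not belong to $L^{1,\infty}(\gamma_{-1})$.

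\smallskip

Section~\ref{Sec:As} collects the standard facts about $\As$, and Section~\ref{Sec:lemmata} contains the decomposition. The two halves of Theorem~\ref{main} are proved in Sections~\ref{Sec:low} and~\ref{Sec:high}.

\bigskip

A word on notation. We write $L^p$ for $L^p(\gamma_{-1})$, with norm $\|\cdot\|_p$, and $(\cdot,\cdot)$ for the inner product of $L^2$. Since $\Rs_\alpha$ preserves real functions, all functions will be real-valued. The relation $A\gtrsim B$ means that $A\geq cB$ for some $c>0$ depending only on $n$ and $\alpha$.

\section{The operator $\As$ and its semigroup}\label{Sec:As}

Let $\gamma(x)=\pi^{-n/2}e^{-|x|^2}$, and define the Hermite polynomials by $\partial^\beta\gamma=(-1)^{|\beta|}H_\beta\,\gamma$. Then $H_\beta(x)=\prod_j H_{\beta_j}(x_j)$, where $H_m$ has degree $m$ and positive leading coefficient. We regard $\As$ as a self-adjoint operator on $L^2$, the closure of its restriction to $C_c^\infty(\R^n)$. The identity
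\[
\As(\gamma\varphi)=\gamma\,\bigl(-\tfrac12\Delta+x\cdot\nabla+n\bigr)\varphi
\]
turns two classical facts about the Ornstein--Uhlenbeck operator into the following ones; see~\cite{Salogni,Bruno}. First, the functions $e_\beta=(2^{|\beta|}\beta!)^{-1/2}\,\partial^\beta\gamma$, $\beta\in\N^n$, form an orthonormal basis of $L^2$, and $\As e_\beta=(|\beta|+n)e_\beta$. In particular $\As\geq I$. Second, the kernel of $e^{-t\As}$ with respect to Lebesgue measure is
\begin{equation}\label{Mehler}
M_t(x,y)=\frac{e^{-nt}}{\sigma_t^{\,n}}\,\gamma\Bigl(\frac{x-e^{-t}y}{\sigma_t}\Bigr),\qquad \sigma_t=\sqrt{1-e^{-2t}}.
\end{equation}
It is positive and $\int M_t(x,y)\,dy=1$, so $e^{-t\As}$ is a contraction on $L^\infty$.

By the definition of $e_\beta$, we have $\partial^\alpha e_\beta=c_{\alpha,\beta}\,e_{\alpha+\beta}$ with
\[
c_{\alpha,\beta}^2=2^{|\alpha|}\,\frac{(\alpha+\beta)!}{\beta!}\leq 2^{|\alpha|}\alpha!\,(|\beta|+n)^{|\alpha|},
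\]
because $\beta_j+i\leq i(|\beta|+n)$ for $i\geq1$. Differentiating eigenfunction expansions term by term, we see that $\Dom(\As^{k/2})$ is contained in the usual Sobolev space $W^{k,2}(\R^n)$ for $k\in\N$, and that
\begin{equation}\label{L2}
\|\Rs_\alpha f\|_2^2\leq 2^{|\alpha|}\alpha!\,\|f\|_2^2,\qquad f\in L^2.
\end{equation}

As usual, the boundedness in Theorem~\ref{main} means that $\lambda\,\gamma_{-1}\{|\Rs_\alpha f|>\lambda\}\leq C\|f\|_1$ for all $\lambda>0$ and $f\in L^1\cap L^2$; the operator then extends to $L^1$ by density. In view of~\eqref{L2}, it is equivalent to require this only for $f\in C_c^\infty(\R^n)$.

\section{Two lemmata}\label{Sec:lemmata}

The first lemma is a standard consequence of the Markov property; compare~\cite[Section~2.2]{CJLL}. It is the source of the restriction on the order.

\begin{lemma}\label{trunc}
Let $b\in\{1/2,1\}$, $u\in\Dom(\As^b)$ and $\tau>0$, and let $v=\min(|u|,\tau)\sgn u$. Then $(\As^bu,v)\geq\|v\|_2^2$.
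\end{lemma}

\begin{proof}
For $t>0$ put $w=v-e^{-t\As}v$. Since $|e^{-t\As}v|\leq\tau$, we have $w\geq0$ where $u>\tau$ and $w\leq0$ where $u<-\tau$. Elsewhere $u=v$. Hence $(u-v)w\geq0$, and as $\As\geq I$,
\[
(u-e^{-t\As}u,v)=(u,w)\geq(v,w)\geq(1-e^{-t})\|v\|_2^2.
\]
If $b=1$, divide by $t$ and let $t\to0$. If $b=1/2$, integrate against $t^{-3/2}\,dt$ and use the spectral theorem together with the formula $\int_0^\infty(1-e^{-ta})\,t^{-3/2}\,dt=2\sqrt{\pi a}$, $a>0$.
\end{proof}

The second lemma is the decomposition~\eqref{idea}.

\begin{lemma}\label{dec}
Let $b\in\{1/2,1\}$ and $f\in L^1\cap L^2$. Then $f=g+\As^bu$, where $u\in\Dom(\As^b)$ and
\[
\|g\|_\infty\leq1,\qquad \|g\|_1\leq\|f\|_1,\qquad \gamma_{-1}\{u\neq0\}\leq\|f\|_1.
\]
\end{lemma}

\begin{proof}
The set
\[
K=\{h\colon \|h\|_\infty\leq1,\ \|h\|_1\leq\|f\|_1\}
\]
is nonempty, convex and bounded in $L^2$, and it is closed by Fatou's lemma. It is therefore weakly compact, and the continuous convex function $h\mapsto(\As^{-b}(f-h),f-h)$ attains its minimum on $K$ at some point $g$. Set $u=\As^{-b}(f-g)$. Differentiating along the segment from $g$ to $h$ gives
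\begin{equation}\label{min}
(h-g,u)\leq0,\qquad h\in K.
\end{equation}

It remains to show that, for each $\tau>0$, the set $E=\{|u|>\tau\}$ has measure at most $\|f\|_1$. Suppose it does not. Then $\int_E|g|\,d\gamma_{-1}\leq\|f\|_1<\gamma_{-1}(E)<\infty$, so some convex combination $\rho$ of $|g|$ and $1$ satisfies
\[
|g|\leq\rho\leq1,\qquad \int_E\rho\,d\gamma_{-1}=\|f\|_1.
\]
Thus $h=\rho\,\mathbf{1}_E\sgn u$ belongs to $K$. Let $v=\min(|u|,\tau)\sgn u$, which is not zero. Then $(f,v)\leq\tau\|f\|_1=(h,v)$. Also $(h-g)(u-v)\geq0$, because $u=v$ off $E$, while on $E$ this product is at least $(\rho-|g|)(|u|-\tau)$. Using in turn Lemma~\ref{trunc}, these two observations and~\eqref{min}, we reach the contradiction
\begin{equation}\label{chain}
0<(\As^bu,v)=(f-g,v)\leq(h-g,v)\leq(h-g,u)\leq0.
\end{equation}
The lemma follows on letting $\tau$ decrease to $0$.
\end{proof}

\section{Boundedness in orders one and two}\label{Sec:low}

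\begin{proposition}\label{low}
If $|\alpha|\in\{1,2\}$, then for all $f\in L^1\cap L^2$ and $\lambda>0$
\[
\gamma_{-1}\{|\Rs_\alpha f|>\lambda\}\leq\frac{9}{\lambda}\,\|f\|_1.
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $\lambda=1$. Lemma~\ref{dec} with $b=|\alpha|/2$ gives
\[
\Rs_\alpha f=\Rs_\alpha g+\partial^\alpha u,\qquad u\in W^{|\alpha|,2}(\R^n).
\]
The gradient of a function in $W^{1,2}(\R^n)$ vanishes almost everywhere on the zero set of that function~\cite[Lemma~7.7]{GT}. We apply this to $u$ and, if $|\alpha|=2$, to its first derivatives, and find that $\partial^\alpha u=0$ almost everywhere on $\{u=0\}$. Now Chebyshev's inequality and~\eqref{L2} yield
\[
\gamma_{-1}\{|\Rs_\alpha f|>1\}\leq\gamma_{-1}\{u\neq0\}+\|\Rs_\alpha g\|_2^2\leq\|f\|_1+8\,\|g\|_\infty\|g\|_1\leq9\,\|f\|_1.\qedhere
\]
\end{proof}

\section{Unboundedness in higher orders}\label{Sec:high}

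Let $f=M_1(\cdot,0)$. This is a multiple of $e^{-|x|^2/\sigma_1^2}$ with $\sigma_1<1$, so $f\in L^1\cap L^2$. The next proposition and Proposition~\ref{low} together prove Theorem~\ref{main}.

\begin{proposition}\label{high}
If $|\alpha|\geq3$, then $\Rs_\alpha f\notin L^{1,\infty}(\gamma_{-1})$.
\end{proposition}

\begin{proof}
Put $k=|\alpha|$. The semigroup law gives $e^{-s\As}f=M_{1+s}(\cdot,0)$. We insert this in the formula $\As^{-k/2}f=\Gamma(k/2)^{-1}\int_0^\infty s^{k/2-1}e^{-s\As}f\,ds$. For $t\geq1$, each derivative of $M_t(\cdot,0)$ is uniformly $O(e^{-nt})$ by~\eqref{Mehler}, so we may differentiate under the integral sign:
\begin{equation}\label{formula}
\Rs_\alpha f(x)=\frac{(-1)^k}{\Gamma(k/2)}\int_1^\infty(t-1)^{\frac k2-1}\,\frac{e^{-nt}}{\sigma_t^{\,n+k}}\,H_\alpha\Bigl(\frac{x}{\sigma_t}\Bigr)\,\gamma\Bigl(\frac{x}{\sigma_t}\Bigr)\,dt.
\end{equation}
For large $R$, consider the part of a thin shell given by
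\[
S_R=\Bigl\{x\colon R-\frac1R<|x|<R,\ \ \min_j x_j>\frac{|x|}{2\sqrt n}\Bigr\}.
\]
Its Lebesgue measure is $\gtrsim R^{n-2}$ and $|x|^2>R^2-2$ on it, so $\gamma_{-1}(S_R)\gtrsim R^{n-2}e^{R^2}$.

Let $x\in S_R$. All coordinates of $x/\sigma_t$ are $\gtrsim R$, whence $H_\alpha(x/\sigma_t)\gtrsim R^k$ for every $t\geq1$. The integrand in~\eqref{formula} is therefore positive, and we keep only the range $t>\log R$. There $t\geq2$ and $|x|^2/\sigma_t^2\leq R^2/(1-R^{-2})\leq R^2+2$, so that
\[
|\Rs_\alpha f(x)|\gtrsim R^k e^{-R^2}\int_{\log R}^\infty e^{-nt}\,dt\gtrsim R^{k-n}e^{-R^2}.
\]
Consequently
\[
\sup_{\lambda>0}\,\lambda\,\gamma_{-1}\{|\Rs_\alpha f|>\lambda\}\gtrsim R^{k-n}e^{-R^2}\,\gamma_{-1}(S_R)\gtrsim R^{k-2},
\]
which tends to infinity with $R$.
\end{proof}

\end{document}
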